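\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Rk}[Tm]{Remark}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\clv}{\mathcal{V}}
\newcommand{\bt}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}

\title{On canonical systems corresponding to matrix string equations:
a short proof of the similarity to squared integration and of the
representation of fundamental solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and self-contained proof is given of A.~Sakhnovich's representation
of the fundamental solutions of canonical systems corresponding to matrix
string equations, and of the underlying similarity of a Volterra operator to
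squared integration. A unitary change of the factor of the Hamiltonian
reduces every system of this class to a matrix Schr\"odinger equation. The
kernel of the similarity operator is then written as an explicit series.
The second derivative of the factor is only assumed to be integrable, instead
of square-integrable.
\end{abstract}

\section{Introduction}\label{intro}

We consider the canonical system
\begin{equation}\label{sys}
w'(x,\la)=\I\la jH(x)w(x,\la),\qquad
j:=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix},
\end{equation}
on an interval $[0,T]$ or on $[0,\infty)$, where $\la\in\BC$ and the prime
denotes differentiation in $x$. For the general theory of such systems see
\cite{dBr,GoKr,Rem,SaSaR,SaL2}. Our Hamiltonians are determined by
$p\times 2p$ matrix functions $\bt$:
\begin{equation}\label{ham}
H(x)=\bt(x)^*\bt(x),\qquad \bt(x)j\bt(x)^*=0,\qquad
\bt'(x)j\bt(x)^*=\I I_p .
\end{equation}
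This class is related to matrix string equations \cite{ALS,SaL2}. Throughout
the paper we assume that
\begin{equation}\label{reg}
\bt\ \text{and}\ \bt'\ \text{are absolutely continuous on}\ [0,T]
\end{equation}
(for every $T>0$ in the case of the semi-axis). Two Volterra operators in
$L_2^p(0,T)$ accompany the system:
\begin{equation}\label{KA}
(Kf)(x)=\I\bt(x)j\int_0^x\bt(t)^*f(t)\,dt,\qquad
(Af)(x)=\int_0^x(t-x)f(t)\,dt .
\end{equation}

For twice differentiable $\bt$ with square-integrable $\bt''$ (a special case
of \eqref{reg}), A.~Sakhnovich \cite[Theorem 2.2]{ALS} expressed the
fundamental solution of \eqref{sys}, \eqref{ham} as a transfer matrix
function built from $A$. The main difficulty lies in
\cite[Theorem C.1]{ALS}, which says that $K=VAV^{-1}$, where $V$ is a unitary
matrix function times the sum of the identity and a Volterra operator with a
bounded kernel. Similarity problems of this kind go back to
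\cite{Kal,SaL0}; see also \cite{Mal}.

The proof in \cite{ALS} inverts an auxiliary Volterra operator and derives an
integro-differential equation. That equation is solved by means of a six-term
recursion for kernels, with double and triple integrals, and a separate
argument shows that the solution is unique. The representation is then
deduced from the continuous factorization theorem
\cite[Theorem 1.20]{SaSaR}. The later papers \cite{ALS2,ALS3} rely on the
same proof, and we are not aware of a shorter one.

Here both theorems are proved under condition \eqref{reg}, and none of these
steps is needed. The point is that $\bt$ may be multiplied from the left by a
unitary matrix function without changing $H$, and that for a suitable choice
the new factor $\g$ \emph{automatically} satisfies $\g''=q\g$. Thus the
nonlocal term never appears. What remains is a Schr\"odinger equation, and
its transformation operator is obtained in a few lines.

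Several ingredients are borrowed. The unitary factor itself occurs in
\cite[Appendix C]{ALS}, where it removes a first-order term from the
integro-differential equation. The idea of recognizing $V$ by its action on
cosines is used there as well. The passage from $\g''=q\g$ to a
Schr\"odinger equation is known \cite[Section 11.2]{SaL2},
\cite[Appendix B]{ALS}, but in \cite{ALS} this equality is an extra
hypothesis. For $p=1$ and real Hamiltonians it follows from the constancy of
the Wronskian (cf.\ \cite{Rem02}). Transformation operators for Schr\"odinger
equations are classical \cite[Chapter 1]{Mar}, and it is a familiar device to
read iterated integrals as Fourier or Laplace transforms (cf.\
\cite{KV,Sim}). Finally, the computation in Section~\ref{fund} is the
standard one for the characteristic function of a Liv\v{s}ic triangular model
\cite{Bro}. No result of these works is used without proof.

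In Section~\ref{fund} we derive the representation of the fundamental
solution from the similarity. Section~\ref{schr} contains the reduction to
the Schr\"odinger equation. The similarity is proved in Appendix~\ref{sim}.

We write $I_p$ for the $p\times p$ identity matrix, $I$ for the identity
operator, and $L_2^p(0,T)$ for the space of square-integrable
$\BC^p$-valued functions. The star denotes the adjoint, and $\|\cdot\|$ is
the operator norm. Operators act on matrix functions column by column.
Equalities containing second derivatives hold almost everywhere.

\section{Representation of the fundamental solution}\label{fund}

Let $W$ be the $2p\times2p$ solution of \eqref{sys} with
$W(0,\la)=I_{2p}$, that is,
\begin{equation}\label{int}
W(x,\la)=I_{2p}+\I\la j\int_0^x\bt(t)^*\bt(t)W(t,\la)\,dt .
\end{equation}
Multiplication by $\bt(x)$ gives
\begin{equation}\label{res}
(I-\la K)\big(\bt\,W(\cdot,\la)\big)=\bt .
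\end{equation}

For $0<\ell\le T$, let $P_\ell:L_2^p(0,T)\to L_2^p(0,\ell)$ be the
restriction, and put $X_\ell=P_\ell XP_\ell^*$ for a bounded operator $X$ in
$L_2^p(0,T)$. We call $X$ \emph{triangular} if $P_\ell X=X_\ell P_\ell$ for
all $\ell$. In that case
\begin{equation}\label{tri}
(XY)_\ell=X_\ell Y_\ell,\qquad (YX^*)_\ell=Y_\ell X_\ell^*
\end{equation}
for every bounded $Y$. An operator $X=\int_0^xk(x,t)\,\cdot\,dt$ with
$\|k\|\le C$ is triangular and satisfies $\|X^n\|\le (CT)^n/n!$. By the
Neumann series, $I-\la X$ then has a bounded triangular inverse for each
$\la$. This applies, in particular, to $K$ and $A$.

Theorem~\ref{TmSim} below provides a bounded operator $V$ with a bounded
inverse such that
\begin{equation}\label{V}
K=VAV^{-1},\qquad V\ \text{and}\ V^{-1}\ \text{are triangular}.
\end{equation}
Let $B_\ell:\BC^{2p}\to L_2^p(0,\ell)$ be the multiplication by $\bt(x)$, so
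that $B_\ell^*f=\int_0^\ell\bt(t)^*f(t)\,dt$. Following \cite{ALS}, set
\begin{equation}\label{node}
S=V^{-1}(V^*)^{-1},\qquad \Pi=V^{-1}B_T,\qquad \Pi_\ell=P_\ell\Pi .
\end{equation}
Since $K-K^*=\I B_TjB_T^*$, we have $AS-SA^*=\I\Pi j\Pi^*$. By
\eqref{tri}--\eqref{node}, the operator $V_\ell$ has the inverse
$(V^{-1})_\ell$, and
\begin{equation}\label{loc}
K_\ell=V_\ell A_\ell V_\ell^{-1},\qquad
S_\ell=V_\ell^{-1}(V_\ell^*)^{-1},\qquad \Pi_\ell=V_\ell^{-1}B_\ell .
\end{equation}
Hence the transfer matrix function in the sense of L.A.~Sakhnovich
\cite{SaL1},
\begin{equation}\label{wA}
w_A(\ell,\mu)=I_{2p}-\I j\Pi_\ell^*S_\ell^{-1}(A_\ell-\mu I)^{-1}\Pi_\ell ,
\end{equation}
is defined for all $\mu\ne0$.

\begin{Tm}\label{TmFund}
Let \eqref{ham} and \eqref{reg} hold. Then operators $V$ satisfying
\eqref{V} exist, and for each of them
\begin{equation}\label{main}
W(\ell,\la)=w_A(\ell,1/\la)\qquad (0<\ell\le T,\quad \la\neq0).
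\end{equation}
If the system is given on $[0,\infty)$ and $V$ is the operator constructed in
Theorem~\ref{TmSim}, then $S_\ell$ and $\Pi_\ell$ do not depend on
$T\ge\ell$, and \eqref{main} holds for all $\ell>0$.
\end{Tm}

\begin{proof}
The existence of $V$ is part of Theorem~\ref{TmSim}. By \eqref{loc},
$\Pi_\ell^*S_\ell^{-1}=B_\ell^*V_\ell$. Therefore
\begin{align*}
w_A(\ell,1/\la)
&=I_{2p}+\I\la jB_\ell^*V_\ell(I-\la A_\ell)^{-1}V_\ell^{-1}B_\ell\\
&=I_{2p}+\I\la jB_\ell^*(I-\la K_\ell)^{-1}B_\ell .
\end{align*}
Equality \eqref{res}, restricted to $(0,\ell)$, shows that
$(I-\la K_\ell)^{-1}B_\ell$ is the multiplication by $\bt(x)W(x,\la)$. So the
last expression is the right-hand side of \eqref{int} at $x=\ell$, which
proves \eqref{main}. The statement on the semi-axis follows from \eqref{loc},
because by Theorem~\ref{TmSim} the operator $V_\ell$ depends only on the
restriction of $\bt$ to $[0,\ell]$.
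\end{proof}

At $\la=0$, both sides of \eqref{main} take the value $I_{2p}$ by continuity.

\section{Reduction to a matrix Schr\"odinger equation}\label{schr}

Put $M=\bt'j(\bt')^*$ and define the $p\times p$ matrix function $u$ by
\begin{equation}\label{u}
u'=\tfrac{\I}{2}Mu,\qquad u(0)=I_p .
\end{equation}
Since $M=M^*$, we have $(u^*u)'=0$, and so $u$ is unitary. Since $M$ is
absolutely continuous, so is $u'$. Next, set
\begin{equation}\label{gam}
\g=u^*\bt,\qquad q=\I\g''j(\g')^*,\qquad h=\I j\g'(0)^* .
\end{equation}
Then $\g$ and $\g'$ are absolutely continuous, the $p\times p$ matrix
function $q$ is integrable on $(0,T)$, and $H=\g^*\g$.

\begin{Pn}\label{PnS}
Let \eqref{ham} and \eqref{reg} hold. Then $\g''=q\g$, and the $p\times p$
matrix function $y(x,\la)=\g(x)W(x,\la)h$ satisfies
\begin{equation}\label{S}
-y''+qy=\la y,\qquad y(0,\la)=I_p,\qquad y'(0,\la)=0 .
\end{equation}
\end{Pn}

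\begin{proof}
We have $\g'=u^*\big(\bt'-\frac{\I}{2}M\bt\big)$. Relations \eqref{ham} and
their consequence $\bt j(\bt')^*=-\I I_p$ give
\begin{equation}\label{gram}
\g j\g^*=0,\quad \g'j\g^*=\I I_p,\quad
\g'j(\g')^*=u^*\big(M-\tfrac12M-\tfrac12M\big)u=0 .
\end{equation}
In other words, the \emph{square} matrix
$\Gamma=\begin{bmatrix}\g^*&(\g')^*\end{bmatrix}$ satisfies
\[
\Gamma^*j\Gamma=\begin{bmatrix}0&-\I I_p\\ \I I_p&0\end{bmatrix},
\]
so it is invertible. Differentiating the second equality in \eqref{gram} and
using the third, we get $\g''j\g^*=0$. Consequently,
\[
(\g''-q\g)j\Gamma=\begin{bmatrix}0&\ \g''j(\g')^*+\I q\end{bmatrix}=0,
\]
that is, $\g''=q\g$.

Now $W'h=\I\la j\g^*y$, and \eqref{gram} yields
\[
y'=\g'Wh+\I\la\g j\g^*y=\g'Wh,\qquad
y''=\g''Wh+\I\la\g'j\g^*y=qy-\la y .
\]
By \eqref{gram} again, $y(0,\la)=\g(0)h=I_p$ and $y'(0,\la)=\g'(0)h=0$.
\end{proof}

\begin{Rk}
Differentiation of the third equality in \eqref{gram} shows that $q=q^*$.
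Thus every Hamiltonian \eqref{ham}, \eqref{reg} is generated by zero-energy
solutions of a self-adjoint matrix Schr\"odinger equation. The invertibility
of $\Gamma$ uses that $\bt$ is a $p\times2p$ matrix function, as it is in
\cite[Theorems 2.2 and C.1]{ALS}. The extension in \cite{ALS2} to matrices
$j$ of other signatures is not treated here.
\end{Rk}

\appendix
\section{Linear similarity of the operators $K$ and $A$}\label{sim}

Let $u$ and $q$ be given by \eqref{u} and \eqref{gam}, and put
$Q(x)=\int_0^x\|q(s)\|\,ds$.

\begin{Tm}\label{TmSim}
Let \eqref{ham} and \eqref{reg} hold. Then
\begin{equation}\label{simV}
K=VAV^{-1},\qquad
(Vf)(x)=u(x)\Big(f(x)+\int_0^x\clv(x,t)f(t)\,dt\Big),
\end{equation}
where $u$ is unitary and absolutely continuous, and the kernel $\clv$ is
bounded:
\begin{equation}\label{bound}
\|\clv(x,t)\|\le Q(x)\,\E^{xQ(x)}\qquad (0\le t\le x\le T).
\end{equation}
The operators $V$ and $V^{-1}$ are bounded and triangular. For
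$0\le t\le x\le\ell$, the matrices $u(x)$ and $\clv(x,t)$ depend only on the
restriction of $\bt$ to $[0,\ell]$.
\end{Tm}

\begin{proof}
Step 1. We construct $\clv$. Let $z\in\BR$, and read $\sin(za)/z$ as $a$ when
$z=0$. By \eqref{S} and variation of constants,
\[
y(x,z^2)=\cos(zx)I_p+\int_0^x\frac{\sin z(x-s)}{z}\,q(s)\,y(s,z^2)\,ds .
\]
Iterate this equation. Since $|\sin(za)/z|\le a$ for $a\ge 0$, the remainder
after $n$ steps is at most $(xQ(x))^n\max_s\|y(s,z^2)\|/n!$, which tends to
zero. Hence
\begin{align}
y(x,z^2)={}&\cos(zx)I_p\notag\\
&+\sum_{n=1}^\infty\int_{\Delta_n(x)}
\cos(zs_1)\prod_{k=1}^n\frac{\sin(za_k)}{z}\;q(s_n)\cdots q(s_1)\,ds,
\label{ser}
\end{align}
where $\Delta_n(x)=\{s\in\BR^n:0<s_1<\dots<s_n<x\}$, $s_{n+1}=x$, and
$a_k=s_{k+1}-s_k$.

Let $\chi_a$ be one half of the indicator function of $[-a,a]$. It has
integral $a$, and $\int_{\BR}\chi_a(t)\E^{\I zt}dt=\sin(za)/z$. For
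$s\in\Delta_n(x)$, consider the convolution
\[
b_n(x,s;\cdot)=(\delta_{s_1}+\delta_{-s_1})*\chi_{a_1}*\dots*\chi_{a_n},
\]
where $\delta_r$ is the unit mass at $r$. It is a Borel function of all its
variables. In the last variable it is even, and it vanishes outside $[-x,x]$
because $s_1+a_1+\dots+a_n=x$. Its Fourier transform is twice the scalar
factor in \eqref{ser}, so
\begin{equation}\label{four}
\cos(zs_1)\prod_{k=1}^n\frac{\sin(za_k)}{z}
=\int_0^xb_n(x,s;t)\cos(zt)\,dt .
\end{equation}
Moreover, $0\le b_n\le x^{n-1}$. Indeed,
$0\le(\delta_{s_1}+\delta_{-s_1})*\chi_{a_1}\le1$, and each further
convolution multiplies the supremum by at most $a_k\le x$. Now define
\begin{equation}\label{ker}
\clv(x,t)=\sum_{n=1}^\infty\int_{\Delta_n(x)}
b_n(x,s;t)\,q(s_n)\cdots q(s_1)\,ds .
\end{equation}
The norm of the $n$-th integrand has integral at most $x^{n-1}Q(x)^n/n!$.
This proves \eqref{bound} and allows us to use Fubini's theorem after
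substituting \eqref{four} into \eqref{ser}. We obtain
\begin{equation}\label{transf}
y(x,z^2)=\cos(zx)I_p+\int_0^x\clv(x,t)\cos(zt)\,dt .
\end{equation}
Define $V$ by the second equality in \eqref{simV}. Since $u$ is unitary and
$\clv$ is bounded, $V$ and $V^{-1}$ are bounded and triangular (by the
Neumann series, as in Section~\ref{fund}). The last assertion of the theorem
is visible from \eqref{u}, \eqref{gam} and \eqref{ker}.

Step 2. We show that $KV=VA$. Put $c_z(x)=\cos(zx)I_p$. Since $uy=\bt Wh$,
formula \eqref{transf} means that
\[
Vc_z=\bt\,W(\cdot,z^2)h;\qquad\text{in particular,}\quad Vc_0=\bt h .
\]
Multiplying \eqref{res} by $h$ from the right, we get the first of the
equalities
\[
Vc_z-z^2KVc_z=Vc_0,\qquad c_z-z^2Ac_z=c_0 ,
\]
and the second follows from $\int_0^x(t-x)\cos(zt)\,dt=(\cos(zx)-1)/z^2$.
Apply $V$ to the second equality and subtract the first. The result is
$(KV-VA)c_z=0$ for all real $z\ne0$. The columns of $c_z$ with
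$z=\pi(k+\frac12)/T$, $k=0,1,2,\dots$, form an orthogonal basis of
$L_2^p(0,T)$. Hence $KV=VA$.
\end{proof}

\end{document}
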